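\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,square,sort&compress]{natbib}
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\bmu}{\bar\mu}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\hc}{\hat c}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Determinant representations for form factors\\[2mm] of the Hubbard chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
We consider the one-dimensional Hubbard model on a finite ring at arbitrary coupling and filling. We prove that the form factors of all one-site operators between two Bethe states without common roots are given by one and the same determinant, up to elementary factors. These are the matrix elements that enter the spectral function and the dynamical structure factors of the model.
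\end{abstract}

\tableofcontents

\section{Introduction}

This paper is devoted to the form factors of local operators in the one-dimensional Hubbard model.

For models with a $\mathfrak{gl}_2$ $R$-matrix the form factor problem is well understood. The scalar product of two Bethe vectors is a sum over partitions of their parameters \cite{Kor82,IzeK84}. Its coefficients are partition functions of the six-vertex model with domain wall boundary conditions (DWPF) \cite{Ize87}. The sum becomes a determinant when one of the vectors is on-shell \cite{Sla89}, and this leads to determinants for form factors \cite{KitMT99}.

For the nested Bethe ansatz a decisive step was made by Belliard, Pakuliak, Ragoucy and Slavnov \cite{BPRS}, who studied $SU(3)$-invariant models. They wrote the Bethe equations for arbitrary subsets of roots and used them to remove all model-dependent functions from the sum over partitions. Identities for the DWPF then reduced the remaining rational function to one determinant, and a derivative with respect to a twist gave a form factor. This approach was later applied to the two-component Bose gas \cite{PakRS15} and to $\mathfrak{gl}(2|1)$-invariant models \cite{Hut16a,Hut16b,FukS17}. For $\mathfrak{sl}(N)$ chains, determinants of another kind follow from the separation of variables \cite{GroPR22}.

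The Hubbard chain
\begin{equation}\label{Ham}
H=-\sum_{x=0}^{L-1}\sum_{a=\up,\dn}\bigl(\hc^\dagger_{x,a}\hc_{x+1,a}+\hc^\dagger_{x+1,a}\hc_{x,a}\bigr)
+U\sum_{x=0}^{L-1}n_{x,\up}n_{x,\dn},\qquad n_{x,a}=\hc^\dagger_{x,a}\hc_{x,a},
\end{equation}
is not covered by these results, since it is governed by Shastry's $R$-matrix \cite{Sha86}. It was solved by Lieb and Wu \cite{LieW68}, and its wave functions are known explicitly \cite{Woy82,Deg00,Book}. Much less is known about matrix elements. With one reversed spin the wave function is itself a determinant, which makes overlaps accessible \cite{Edw90,CasZ93}. Determinant formulas exist at $U=\infty$ \cite{IzePA98}, and the matrix elements of the electron operator have been studied by expansion around this point \cite{Tsy25}. At finite $U$ a formula for the norm was conjectured in \cite{GohK99}, and an integral formula for the propagator on the infinite lattice was recently proved in \cite{IshFS26}. To our knowledge, no determinant representation has been found for the form factors at finite $U$ with arbitrary numbers of electrons of both spins.

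Here we obtain such a representation for every one-site operator. We take from \cite{BPRS} the strategy described above. We write the form factor as a sum over partitions, remove the length $L$ by the Bethe equations for subsets, and treat the densities by a twist. The monodromy matrix is not needed, because the sum over partitions comes from cutting the coordinate wave function. We evaluate the sum by means of its residues, in the spirit of \cite{Kor82,Sla89} and of the form factor bootstrap \cite{Smi92,PirC15}. The difficulty specific to the Hubbard model is that scattering depends on $\sin k$, whereas the poles lie in the plane of $e^{ik}$. There are thus too few poles for a direct interpolation. Lemma~\ref{L-van} supplies the missing conditions.

Section~\ref{S-N} describes the Bethe states and our notation. The main theorem is stated in section~\ref{S-R} and is compared with known cases in section~\ref{S-T}. Section~\ref{S-C} contains its proof. Four lemmas used there are proved in appendices~\ref{A-K}--\ref{A-V}.

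\section{Notations\label{S-N}}

Throughout the paper $U\ne0$, and we put
\begin{equation}
c=\frac{iU}2,\qquad \gamma=\frac c2,\qquad f(u,v)=\frac{u-v+c}{u-v}.
\end{equation}
Our conventions for sets are those of \cite{BPRS}. A bar indicates a set, and roman subscripts indicate the parts of a partition, each taken in increasing order of labels. We also write $\bl_1=\bl\setminus\lambda_1$. If a set appears as an argument of $f$ or of a polynomial in one variable, the product over this set is understood.

A Bethe state is labeled by $B=(\bar z,\bl)$ and a dual state by $C=(\bar w,\bmu)$, where
\[
\#\bar z=N,\qquad \#\bl=M,\qquad \#\bar w=N',\qquad \#\bmu=M'.
\]
Here $N$ is the number of electrons and $M$ is the number of down spins. The $z_j=e^{ik_j}$ and the $w_l$ are nonzero complex numbers. We set
\begin{equation}
s_j=\frac{z_j-z_j^{-1}}{2i},\quad t_l=\frac{w_l-w_l^{-1}}{2i},\quad Z=\prod_j z_j,\quad W=\prod_l w_l,\quad y=\frac ZW,
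\end{equation}
and
\begin{equation}
P_B(u)=\prod_{j=1}^N(s_j-u),\qquad Q_B(u)=\prod_{m=1}^M(u-\lambda_m).
\end{equation}
The polynomials $P_C$ and $Q_C$ are built in the same way from $\bar t$ and $\bmu$.

Let the down spins in a sequence $\mathbf a=(a_1,\dots,a_N)$ occupy the places $\nu_1<\dots<\nu_M$. The spin amplitude is the polynomial
\begin{equation}\label{Phi}
\Phi_{\mathbf a}(s_1,\dots,s_N|\bl)=\mathop{\rm Sym}_{\bl}\prod_{m<n}f(\lambda_n,\lambda_m)
\prod_{m=1}^M\Bigl[\prod_{j<\nu_m}(s_j-\lambda_m+\gamma)\prod_{j>\nu_m}(s_j-\lambda_m-\gamma)\Bigr],
\end{equation}
where Sym is the sum over permutations. The amplitude is zero if the number of down spins differs from $M$. For $x_1\le\dots\le x_N$ the wave function is
\begin{equation}\label{psi}
\psi_B(\mathbf x,\mathbf a)=\sum_{\pi\in S_N}\sgn(\pi)\,\Phi_{\mathbf a}(s_{\pi(1)},\dots,s_{\pi(N)}|\bl)\prod_{j=1}^N z_{\pi(j)}^{x_j}.
\end{equation}
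This is the wave function of \cite{Woy82}, as written in \cite{GohK99}, multiplied by $(-c)^{-M}P_B(\bl+\gamma)$.

We use two standard facts \cite{Deg00,Book}, which hold for arbitrary $\bar z$ and $\bl$. First, \eqref{psi}, including its values at coinciding coordinates, extends to a function on $\mathbb Z^N$ that is antisymmetric in the pairs $(x_j,a_j)$. Second, this function solves the Schr\"odinger equation of the infinite chain with energy $E_B=-\sum_j(z_j+z_j^{-1})$. Both facts rely only on the exchange relation
\[
(s_j-s_{j+1}+c)\,\Phi(\dots,s_{j+1},s_j,\dots)=\bigl(c+(s_j-s_{j+1})\Pi_{j,j+1}\bigr)\Phi(\dots,s_j,s_{j+1},\dots),
\]
where $\Pi$ permutes two spins. This relation is valid for all $M$.

The dual wave function is $\psi^*_C(\mathbf x,\mathbf a)=\psi_C(-\mathbf x,\mathbf a)$. Reversing the order of the electrons, we see that it has the form \eqref{psi} with the factors $w_{\pi(j)}^{-x_j}$ and an amplitude $\Phi^*(t_{\pi(1)},\dots,t_{\pi(N')}|\bmu)$. This amplitude is \eqref{Phi} with $c$ replaced by $-c$. The states are
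\begin{equation}\label{states}
\begin{aligned}
|B\rangle&=\frac1{N!}\sum_{\mathbf x,\mathbf a}\psi_B(\mathbf x,\mathbf a)\,\hc^\dagger_{x_1,a_1}\cdots\hc^\dagger_{x_N,a_N}|0\rangle,\\
\langle C|&=\frac1{N'!}\sum_{\mathbf x,\mathbf a}\psi^*_C(\mathbf x,\mathbf a)\,\langle0|\hc_{x_{N'},a_{N'}}\cdots\hc_{x_1,a_1},
\end{aligned}
\end{equation}
with $0\le x_j\le L-1$. For real $U$, the Hermitian conjugate of a state is the dual state with complex conjugate $k_j$ and $\lambda_m$.

We allow twisted boundary conditions $\hc_{L,a}=\kappa_a\hc_{0,a}$, $\hc^\dagger_{L,a}=\kappa_a^{-1}\hc^\dagger_{0,a}$. The periodic chain has $\kappa_\up=\kappa_\dn=1$. The Lieb--Wu equations read
\begin{equation}\label{LW}
\begin{aligned}
z_j^L\,Q_B(s_j-\gamma)&=\kappa_\up Q_B(s_j+\gamma),\\
\kappa_\up P_B(\lambda_m-\gamma)f(\lambda_m,\bl_m)&=\kappa_\dn P_B(\lambda_m+\gamma)f(\bl_m,\lambda_m).
\end{aligned}
\end{equation}
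We call $B$ on-shell if \eqref{LW} holds with no vanishing or singular factors, that is, with $s_j-\lambda_m\ne\pm\gamma$ and $\lambda_m-\lambda_n\ne0,\pm c$ for $m\ne n$. The same definition applies to $C$.

A partition $B=\{B_\so,B_\st\}$ consists of a partition of $\bar z$ and a partition of $\bl$. Its weight is
\begin{equation}\label{Gamma}
\Gamma(B_\so,B_\st)=f(\bl_\st,\bl_\so)\,P_{B_\so}(\bl_\st-\gamma)\,P_{B_\st}(\bl_\so+\gamma).
\end{equation}
Multiplying the equations \eqref{LW} over the elements of $B_\st$, we obtain their form for subsets:
\begin{equation}\label{LW-sub}
Z_\st^L\,\Gamma(B_\so,B_\st)=\kappa_\up^{N_\st-M_\st}\kappa_\dn^{M_\st}\,\Gamma(B_\st,B_\so).
\end{equation}
Here $Z_\st$, $N_\st$ and $M_\st$ refer to the part $B_\st$.

Finally, for $\#\bar u=\#\bar v=n$ the DWPF is \cite{Ize87}
\begin{equation}\label{K}
K_n(\bar u|\bar v)=\frac{\prod_{j,k}(u_j-v_k+c)}{\prod_{j<k}(u_k-u_j)(v_j-v_k)}\;
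\det_n\frac{c}{(u_j-v_k)(u_j-v_k+c)},\qquad K_0=1.
\end{equation}

\section{Results\label{S-R}}

Let $M\ge1$ and $M'\in\{M,M-1\}$. The discrete Wronskian of two polynomials is
\begin{equation}
\omega(A_1,A_2)(u)=\frac{A_1(u+\gamma)A_2(u-\gamma)-A_1(u-\gamma)A_2(u+\gamma)}c .
\end{equation}
For generic parameters the Wronskian of $Q_B$ and $Q_C$ has degree $2M-2$:
\begin{equation}\label{rho}
\rho(u)=\omega(Q_B,Q_C)(u)=\ell\prod_{j=1}^{2M-2}(u-\xi_j),\qquad
\ell=\begin{cases}\sum\lambda_m-\sum\mu_m,& M'=M,\\ 1,& M'=M-1.\end{cases}
\end{equation}
We introduce a square matrix $\mathcal N$ of size $2M-2$ that consists of two blocks,
\begin{equation}\label{matN}
\mathcal N_{j,k}=P_B(\xi_j)\,\omega(Q_C,u^{k-1})(\xi_j),\qquad
\mathcal N_{j,M-1+k}=P_C(\xi_j)\,\omega(Q_B,u^{k-1})(\xi_j),
\end{equation}
where $k=1,\dots,M-1$. We put
\begin{equation}\label{D}
D=\frac{\ell^{N-1}\det\mathcal N}{\prod_{j<k}(\xi_k-\xi_j)},\qquad
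\Omega=W\,\frac{\prod_{j<k}(z_j-z_k)\prod_{l<m}(w_m-w_l)}{\prod_{j,l}(z_j-w_l)}.
\end{equation}
In particular, $D=\ell^{N-1}$ for $M=1$. We shall see that $D$ is a polynomial in $\bar s,\bar t,\bl,\bmu$. It is therefore also defined when $\ell=0$ or when some of the $\xi_j$ coincide.

Let $p_r=\sum_jz_j^r-\sum_lw_l^r$ and
\begin{align}
\varepsilon&=\frac{y+y^{-1}-p_1-p_{-1}}U,\label{eps}\\
\theta_{\rm d}&=\frac{(y-1)(p_2-p_{-2})-(y+1)(p_1+p_{-1})^2}{2U^2}-\frac{(y+1)(y-1)^2}{U^2y}.\label{thd}
\end{align}

\begin{theorem}\label{Main}
Let $B$ and $C$ be on-shell with the same twists and with $N,M\ge1$. Suppose that $\bar z\cap\bar w=\emptyset$ and $\bl\cap\bmu=\emptyset$. Then for every site $x$
\begin{equation}\label{main}
\langle C|\cO_x|B\rangle=y^x\,\theta_\cO\,\frac{c^{N'}\,\Omega\,D}{\prod_{m,n}(\lambda_m-\mu_n)},
\end{equation}
where the operators, the cardinalities and the factors $\theta_\cO$ are as follows:
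\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\cO&N-N'&M-M'&\theta_\cO\\ \hline
\hc_\up&1&0&-1\\
\hc_\dn&1&1&1\\
\hc_\dn\hc_\up&2&1&(1+y^{-1})/(2i)\\ \hline
\hc^\dagger_\up\hc_\dn&0&1&(y-1)/c\\
n_\dn&0&0&(y-1)\bigl(\sum\lambda_m-\sum\mu_m\bigr)/c\\
n=n_\up+n_\dn&0&0&(y-1)\bigl(\sum s_j-\sum t_j\bigr)/c\\ \hline
n_\dn\hc_\up&1&0&-\varepsilon\\
n_\up\hc_\dn&1&1&\varepsilon\\
n_\up n_\dn&0&0&\theta_{\rm d}
\end{array}
\]
For the adjoints of these operators one has $\langle B|\cO_x^\dagger|C\rangle=y^{-x}\langle C|\cO_0|B\rangle$.
\end{theorem}

For other cardinalities the form factors vanish. The operators in the table, their adjoints and the identity span the $16$-dimensional algebra of one site. The omitted case $M=M'=0$ is that of free fermions. The roots may be complex, and no string hypothesis is made. The length and the twists enter \eqref{main} only through the roots.

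One does not have to find the zeros $\xi_j$. The product $\ell^2D$ equals the determinant whose columns are the coefficients, in the basis $1,u,\dots,u^{N+2M-2}$, of the polynomials
\begin{equation}\label{Syl}
\bigl\{P_B\,\omega(Q_C,u^k)\bigr\}_{k=0}^{M-2},\qquad
\bigl\{P_C\,\omega(Q_B,u^k)\bigr\}_{k=0}^{M-2},\qquad
\bigl\{u^k\rho\bigr\}_{k=0}^{N}.
\end{equation}
This is shown in appendix~\ref{A-D}.

{\sl Remark.} The states \eqref{states} are not normalized, and we do not discuss their norms. We also give no closed formula for states with a common root. The left-hand side of \eqref{main} is continuous in the roots, so it can be obtained as a limit whenever a variation of $U$ or of the twists removes the coincidence.

\section{Several tests\label{S-T}}

The checks in this section are not used in the proof.

\subsection{One reversed spin}

Let $M=1$ and let the down spin be at the site $0$. Then \eqref{psi} is the determinant with the rows $(1,\varphi_j(x_2),\dots,\varphi_j(x_N))$, where $\varphi_j(x)=(s_j-\lambda-\gamma)z_j^x$, as in \cite{Edw90}. For $M'=0$ the dual state is a Slater determinant with $w_l^L=\kappa_\up$. By \eqref{LW},
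\[
\sum_{x=0}^{L-1}w_l^{-x}\varphi_j(x)=\frac{c\,w_l}{z_j-w_l}.
\]
Hence $\langle C|\hc_{0,\dn}|B\rangle$ is a Cauchy determinant bordered by a column of ones. Its value is $c^{N'}\Omega$, in agreement with \eqref{main}.

\subsection{Free fermions and symmetries}

Let all spins be down, $M=N\ge2$, $M'=N'=N-1$, and $\kappa=\kappa_\dn/\kappa_\up\ne1$. The electrons are then free, and the form factor of $\hc_\dn$ must vanish if the states have no common momentum. Here $z_j^L=w_l^L=\kappa_\dn$. For distinct $s_j$, equations \eqref{LW} show that $P_B(u)$ is proportional to $Q_B(u+\gamma)-\kappa Q_B(u-\gamma)$, and likewise for $C$. It follows that the first columns of the two blocks \eqref{matN} are proportional, so $D=0$.

The factors $\theta_\cO$ for the charge and spin densities vanish at $y=1$. On the periodic chain this expresses the conservation of the total charge and spin. The factor for $\hc_\dn\hc_\up$ vanishes at $y=-1$, as required by the $\eta$-pairing symmetry \cite{Yan89}.

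\subsection{Spurious poles}

The right-hand side of \eqref{main} has poles at $z_j=w_l$ and at $\lambda_m=\mu_n$. Their residues are given by \eqref{res-z} and \eqref{res-l} below. The first contains $\rho(s_j)$, which vanishes if $z_j=w_l$ satisfies the first equation \eqref{LW} for both states. The second contains a bracket that vanishes in the same way, by the second equation \eqref{LW}.

\section{Calculation of the form factors\label{S-C}}

We first replace the form factor by a rational function that does not depend on $L$ and coincides with it on-shell. We then prove that this function equals the right-hand side of \eqref{main} identically. Unless stated otherwise, $B$ and $C$ are generic.

\subsection{Sums over partitions}

Suppose that no coordinate in $\mathbf x'$ exceeds a coordinate in $\mathbf x''$. Equalities are allowed. Grouping the terms of \eqref{Phi} and \eqref{psi}, and omitting the spins, we find
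\begin{equation}\label{cut}
\psi_B(\mathbf x',\mathbf x'')=\sum\sgn(\bar z_\so,\bar z_\st)\,\Gamma(B_\so,B_\st)\,\psi_{B_\so}(\mathbf x')\,\psi_{B_\st}(\mathbf x'').
\end{equation}
The sum runs over the partitions with $N_\so=\#\mathbf x'$, and the sign is that of the permutation that orders the sequence $(\bar z_\so,\bar z_\st)$. The same formula holds for $\psi^*_C$ with the weight $\Gamma(C_\st,C_\so)$. This is a coordinate version of the composite model of \cite{IzeK84}.

Consider functions $X(C|B)$ that are defined for all cardinalities, antisymmetric in $\bar z$ and in $\bar w$, and symmetric in $\bl$ and in $\bmu$. We define their product by
\begin{multline}\label{star}
(X*Y)(C|B)=\sum(-1)^{N_\so(N_\st-N'_\st)}\sgn(\bar z_\so,\bar z_\st)\sgn(\bar w_\so,\bar w_\st)\\
\times\Gamma(B_\so,B_\st)\,\Gamma(C_\st,C_\so)\,X(C_\so|B_\so)\,Y(C_\st|B_\st),
\end{multline}
where the sum is over all partitions of $B$ and $C$. This is a shuffle product of the kind studied in \cite{FeiO01}. It is associative, because $\Gamma$ is multiplicative in each argument. Its unit $\mathbf1$ equals $1$ on empty sets and $0$ otherwise. The simple poles of $\Gamma$ at $\lambda_m=\lambda_n$ and $\mu_m=\mu_n$ cancel in the sum by symmetry. The map $\tau:X\mapsto yX$ is an automorphism of the product.

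For a finite interval $\Lambda\subset\mathbb Z$, let $\langle\cO\rangle_\Lambda(C|B)$ be the matrix element of $\cO$ between the states \eqref{states} with all $x_j$ running over $\Lambda$. Shifting both $\cO$ and $\Lambda$ by one site acts as $\tau$. Let $\Lambda''$ be adjacent to $\Lambda'$ on the right, and let $\cO'$ and $\cO''$ act in $\Lambda'$ and $\Lambda''$. Then \eqref{cut} gives
\begin{equation}\label{concat}
\langle\cO'\cO''\rangle_{\Lambda'\cup\Lambda''}=\langle\cO'\rangle_{\Lambda'}*\langle\cO''\rangle_{\Lambda''}.
\end{equation}
The first sign in \eqref{star} comes from moving $\cO''$ past the electrons in $\Lambda'$.

Summing geometric progressions, we see that $\langle\cO\rangle_{[m_1,m_2]}$ is a finite linear combination of terms $q_1^{m_1}q_2^{m_2}$, where $q_1$ and $q_2$ are Laurent monomials in $\bar z,\bar w$. We define the matrix element for $m_1=-\infty$ by keeping only the terms with $q_1=1$, and for $m_2=\infty$ by keeping only those with $q_2=1$. Formula \eqref{concat} and the shift rule remain valid. Put
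\begin{equation}
S_-=\langle1\rangle_{(-\infty,-1]},\qquad S_+=\langle1\rangle_{[0,\infty)},\qquad F[\cO]=\langle\cO\rangle_{\mathbb Z}.
\end{equation}
The function $F[1]=S_-*S_+$ is invariant under $\tau$, so it equals $\mathbf1$. A function that equals $1$ on empty sets has a two-sided inverse, found recursively in the cardinalities. Therefore
\begin{equation}\label{inverse}
S_-*S_+=S_+*S_-=\mathbf1 .
\end{equation}
If $\cO$ is a monomial in the fermions of the site $0$, the reflection $x\to-x$ gives
\begin{equation}\label{refl}
F[\cO](C|B)=F[\cO^\dagger](B|C).
\end{equation}

\subsection{Half-infinite chains}

We say that $X(C|B)$ has \emph{type} $(\alpha,\beta)$ if the following four conditions hold, the other variables being generic:
\begin{itemize}
\item[(i)] $X=O(\mu_1^{N'-1})$ as $\mu_1\to\infty$;
\item[(ii)] $X=0$ at $\mu_1=t_1-\gamma$, $\mu_2=t_1+\gamma$;
\item[(iii)] $X=O(w_1^\alpha t_1^{M'})$ as $w_1\to0$, and $X=O(w_1^\beta t_1^{M'})$ as $w_1\to\infty$;
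\item[(iv)] after the substitution $\mu_1=t_1+\gamma$, the estimates (iii) hold with $M'+N'-2$ in place of $M'$.
\end{itemize}
A condition is void if it involves an absent variable. Conditions of the form (ii) are known as wheel conditions \cite{FeiO01}.

The components of $\Phi^*$, for any ordering of $\bar t$, satisfy these conditions with $\alpha=\beta=0$. Indeed, each term of \eqref{Phi} has $N'-1$ linear factors containing $\mu_1$, and at most one factor containing $t_1$ for each $\mu_m$. This gives (i), (iii) and (iv). At the point (ii) a term vanishes if $t_1$ stands to the left of $\mu_1$, or if $\mu_2$ stands to the left of $t_1$, or if $\mu_1$ stands to the left of $\mu_2$. One of these cases always occurs.

The product \eqref{star} preserves the type. Conditions (i) and (iii) follow at once from \eqref{Gamma}. At the point (ii), the argument just given shows that $\Gamma(C_\st,C_\so)=0$ unless $w_1,\mu_1,\mu_2$ belong to the same part. In (iv) the power of $t_1$ is $M'+N'-2$ if $w_1$ and $\mu_1$ belong to the same part. Otherwise it is $M'+N'-3$, since the factor of $\Gamma$ that contains both of them is constant.

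Let $S_+^g$ be defined in the same way as $S_+$, but with a $2\times2$ twist matrix $g$ acting on every spin of $\psi_B$. Let $\delta(C|B)=1$ if $N=N'=1$ and $M=M'\le1$, and let $\delta=0$ otherwise. In a product we write $\delta_1$ to retain only the terms in which this factor receives $z_1$ and $w_1$. The symbol $\simeq$ means equality of the polar parts.

\begin{lemma}\label{L-half}
The functions $S_+^g$ and $S_-$ have type $(1,0)$. After multiplication by $\prod_{j,l}(z_j-w_l)$ they are Laurent polynomials in $\bar z,\bar w$ and polynomials in $\bl,\bmu$. As $z_1\to w_1$,
\begin{equation}\label{res-S}
S_+\simeq\frac{w_1}{w_1-z_1}\,S_+*\delta_1,\qquad S_-\simeq-\frac{w_1}{w_1-z_1}\,\delta_1*S_- .
\end{equation}
\end{lemma}
We prove this in appendix~\ref{A-H}.

\subsection{Use of the Lieb--Wu equations}

Let $K_\pm(C|B)$ vanish unless $N=N'=0$ and $M=M'$, and in that case put
\begin{equation}
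K_-=c^{-2M}K_M(\bl|\bmu),\qquad K_+=c^{-2M}K_M(\bmu|\bl).
\end{equation}
These functions play the role of $S_\mp$ and $S_\pm$ for the spin rapidities: $K_-$ will stand on the left and $K_+$ on the right.

\begin{lemma}\label{L-K}
We have $K_+*K_-=\mathbf1$. If $N=N'=1$ and $s_1=t_1=u$, then
\begin{equation}\label{absorb}
K_-*\delta=Q_B(u+\gamma)Q_C(u-\gamma)\,K_-,\qquad
\delta*K_+=Q_B(u-\gamma)Q_C(u+\gamma)\,K_+,
\end{equation}
where on the right-hand sides $K_\pm$ are evaluated on $\bl$ and $\bmu$ alone.
\end{lemma}
We prove this in appendix~\ref{A-K}.

Now let $B$ and $C$ be on-shell and have no common roots. Let $X$ and $Y$ be regular on all their parts, and let $Y$ vanish unless $N=N'$ and $M=M'$. Then
\begin{equation}\label{cyc}
(X*\tau^LY)(C|B)=(Y*X)(C|B).
\end{equation}
To see this, apply \eqref{LW-sub} to both states in each term of the left-hand side. This exchanges the arguments of both weights $\Gamma$, and the twists cancel. The signs also agree, because $N_\st=N'_\st$.

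By \eqref{concat} we have $\langle\cO_x\rangle_{[0,\infty)}=\langle\cO_x\rangle_{[0,L-1]}*\tau^LS_+$. Together with \eqref{inverse} this gives
\[
\langle\cO_x\rangle_{[0,L-1]}=\langle\cO_x\rangle_{[0,\infty)}*\tau^LS_- .
\]
All terms of this sum are regular at our point, by Lemma~\ref{L-half}. Hence \eqref{cyc} turns it into $S_-*\langle\cO_x\rangle_{[0,\infty)}=F[\cO_x]=y^xF[\cO_0]$. In view of \eqref{refl}, this already proves the last statement of the theorem.

From now on $\cO$ acts at the site $0$. Define
\begin{equation}\label{G}
G[\cO]=K_-*F[\cO]*K_+ .
\end{equation}
Since $\tau K_+=K_+$, equation \eqref{cyc} shows that $G[\cO]=K_+*K_-*F[\cO]=F[\cO]$ at our point. Thus
\begin{equation}
\langle C|\cO_x|B\rangle=y^x\,G[\cO](C|B).
\end{equation}
Denote by $R[\cO]$ the right-hand side of \eqref{main} at $x=0$. It remains to prove that
\begin{equation}\label{GR}
G[\cO]=R[\cO]
\end{equation}
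as rational functions. The Lieb--Wu equations will not be used again.

\subsection{Poles and growth of the sum}

Let $\cO$ be a normally ordered monomial with $k$ annihilation and $k'$ creation operators. Let $X_\cO$ equal $\langle\cO\rangle_{\{0\}}$ for $(N,N')=(k,k')$ and vanish otherwise. Formula \eqref{cut} allows equal coordinates, so we can split off the electrons on which $\cO$ acts at either end of an interval. This gives $\langle\cO\rangle_{[0,\infty)}=X_\cO*S_+$ and $\langle\cO\rangle_{(-\infty,0]}=\tau S_-*X_\cO$. We obtain two representations:
\begin{equation}\label{two}
G[\cO]=K_-*S_-*X_\cO*S_+*K_+=K_-*\tau S_-*X_\cO*\tau S_+*K_+ .
\end{equation}

For nonzero $\bar z$ and $\bar w$, the only singularities of $G=G[\cO]$ are therefore simple poles at $z_j=w_l$ and $\lambda_m=\mu_n$. At $z_1=w_1$ we use \eqref{res-S} and then absorb $\delta_1$ into $K_\pm$ by \eqref{absorb}. Both contributions carry the sign $(-1)^{N-N'}$, and we find
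\begin{equation}\label{res-z}
G\simeq(-1)^{N-N'}\frac{c\,w_1\,\rho(s_1)}{z_1-w_1}\;G(C\setminus w_1|B\setminus z_1).
\end{equation}
The pole at $\lambda_1=\mu_1=v$ comes from $K_-$ and $K_+$. Equations \eqref{res-K} and \eqref{Gamma} give
\begin{multline}\label{res-l}
G\simeq\frac{G(C\setminus\mu_1|B\setminus\lambda_1)}{c(\lambda_1-\mu_1)}
\Bigl[f(\bl_1,v)f(v,\bmu_1)P_B(v+\gamma)P_C(v-\gamma)\\
-f(v,\bl_1)f(\bmu_1,v)P_B(v-\gamma)P_C(v+\gamma)\Bigr].
\end{multline}

We turn to the type of $G$. The functions $K_\pm$ have every type, and $X_\cO$ has type $(0,0)$. Hence $G[\cO]$ always has type $(0,0)$. This can be improved in two cases.

If $k'=0$, then $X_\cO$ has every type. The two representations \eqref{two} have the types $(1,0)$ and $(0,-1)$. Combining them, we get
\begin{equation}\label{type1}
G[\cO]\ \text{has type}\ (1,-1)\qquad\text{for}\quad \cO=\hc_\up,\ \hc_\dn,\ \hc_\dn\hc_\up .
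\end{equation}

If $\cO=\hc^\dagger_a\hc_b$, we use the twist. Let $J$ be the derivative of $S_+^g$ with respect to the entry $g_{ab}$ at $g=1$. It is the matrix element of $\sum_{x\ge0}\cO_x$ on $[0,\infty)$. Since $S_+^g$ is a polynomial in $g$, the first two statements of Lemma~\ref{L-half} hold for $J$. Separating the site $0$, we have $J=\langle\cO\rangle_{[0,\infty)}+\langle1\rangle_{\{0\}}*\tau J$. We multiply this by $S_-$ on the left and use $S_-*\langle1\rangle_{\{0\}}=\tau S_-$. The result is $F[\cO]=(1-y)\,S_-*J$. Hence
\begin{equation}\label{type2}
\frac{G[\hc^\dagger_a\hc_b]}{W-Z}=\frac1W\,K_-*S_-*J*K_+\quad\text{has type}\ (0,-1),
\end{equation}
and this function has poles only at $z_j=w_l$ and $\lambda_m=\mu_n$.

For functions supported on $N=N'$, the exchange $B\leftrightarrow C$ reverses the order of the product \eqref{star}. It also interchanges $K_-$ and $K_+$. Thus \eqref{refl} implies
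\begin{equation}\label{reflG}
G[\hc^\dagger_a\hc_b](C|B)=G[\hc^\dagger_b\hc_a](B|C).
\end{equation}

\subsection{Identification with the determinant\label{SS-ID}}

We need the corresponding properties of $D$ and a uniqueness statement.

\begin{lemma}\label{L-D}
Let $N,M\ge1$, $0\le N-N'\le2$ and $0\le M-M'\le1$.
\begin{itemize}
\item[\rm(a)] $D$ is a polynomial, symmetric in each of the sets $\bar s,\bar t,\bl,\bmu$. Its degree is at most $M-1$ in each $s_j$ and $t_l$, and at most $M+N-2$ in each $\lambda_m$ and $\mu_n$. If $M'=M-1$, its degree in $\mu_n$ is at most $M+N'-2$.
\item[\rm(b)] $D$ satisfies condition {\rm(ii)}, and the same condition in $\bar s$ and $\bl$.
\item[\rm(c)] If $N=N'$ and $M=M'$, the exchange $B\leftrightarrow C$ multiplies $D$ by $(-1)^{N+M}$.
\item[\rm(d)] The function $c^{N'}\Omega D/\prod_{m,n}(\lambda_m-\mu_n)$ satisfies \eqref{res-z} for $N\ge2$, $N'\ge1$, and satisfies \eqref{res-l} for $M\ge2$.
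\end{itemize}
\end{lemma}

\begin{lemma}\label{L-van}
Fix $N'$ and $M'$ with $N'+M'>0$. Let $E(C)$ be an antisymmetric Laurent polynomial in $\bar w$ and a symmetric polynomial in $\bmu$, of type $(\alpha,\beta)$. If $\alpha-\beta=2$, then $E=0$. If $\alpha-\beta=1$, then $E=0$ unless $N'=2M'$, and in that case the space of such functions has dimension at most one.
\end{lemma}
These lemmas are proved in appendices~\ref{A-D} and~\ref{A-V}.

We now prove \eqref{GR} for the first six operators of the table, by induction on $N+M$. For $M=1$ and the smallest possible $N\ge1$, formula \eqref{two} gives
\[
G[\hc_\dn]=G[\hc^\dagger_\up\hc_\dn]=G[n_\dn]=1,\qquad G[\hc_\dn\hc_\up]=s_1-s_2,
\]
and
\begin{align*}
G[\hc_\up]&=\frac{(s-\lambda-\gamma)-(s-\lambda+\gamma)}{c(\lambda-\mu)}=-\frac1{\lambda-\mu},\\
G[n]&=1+\frac{(s-\lambda-\gamma)(t-\mu+\gamma)-(s-\lambda+\gamma)(t-\mu-\gamma)}{c(\lambda-\mu)}=\frac{s-t}{\lambda-\mu}.
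\end{align*}
These are the values of $R[\cO]$.

In all other cases put $\Delta=G[\cO]-R[\cO]$. We claim that $\Delta$ has no poles at $z_j=w_l$ or $\lambda_m=\mu_n$. Each factor $\theta_\cO$ is unchanged when a pair $z_1=w_1$ or $\lambda_1=\mu_1$ is removed. The residues therefore cancel by \eqref{res-z}, \eqref{res-l}, Lemma~\ref{L-D}(d) and the induction hypothesis, except possibly in two boundary cases.

The first is the pole at $z_1=w_1$ for $N=N'=1$. It is absent in $G$, because both variables belong to $X_\cO$. It is absent in $R$, because $(y-1)\Omega=1$. The second is the pole at $\lambda_1=\mu_1$ for $M=M'=1$, $N\ge2$. It is absent in $R$, because $D=(\lambda_1-\mu_1)^{N-1}$. The residue of $G$ is proportional to $F[\cO]$ at $M=M'=0$. The states are then Slater determinants, so $F[\cO]$ is a combination of values of $F[1]$ with $N-1\ge1$ electrons, and these vanish. This proves the claim.

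Next we estimate $D/\prod(\lambda_m-\mu_n)$ by Lemma~\ref{L-D}(a). Its powers of $\mu_1$ in (i), and of $t_1$ in (iii) and (iv), are at most
\begin{equation}\label{powers}
\begin{array}{c|ccc}
&\text{(i)}&\text{(iii)}&\text{(iv)}\\ \hline
M'=M-1&N'-2&M'&M'+N'-2\\
M'=M&N-2&M'-1&M'+N-3
\end{array}
\end{equation}
Also, $\Omega=O(w_1)$ as $w_1\to0$, and $\Omega=O(w_1^{N'-N})$ as $w_1\to\infty$.

\medskip
{\sl The operators $\hc_\up$, $\hc_\dn$ and $\hc_\dn\hc_\up$.} These estimates and Lemma~\ref{L-D}(b) show that $R[\cO]$ has type $(1,-1)$. By \eqref{type1}, so does $\Delta$. Outside the initial cases $N'+M'>0$, and Lemma~\ref{L-van} gives $\Delta=0$.

\medskip
{\sl The operators $\hc^\dagger_\up\hc_\dn$, $n_\dn$ and $n$.} The linear factors in $\theta_{n_\dn}$ and $\theta_n$ raise the entries in the second row of \eqref{powers} by at most one. Hence $R[\cO]/(W-Z)$ has type $(0,-1)$. It has the same type with respect to the variables of $B$. For $n_\dn$ and $n$ this holds because $R[\cO]$ is symmetric under $B\leftrightarrow C$, by Lemma~\ref{L-D}(c). For $\hc^\dagger_\up\hc_\dn$ it holds because the three powers in the variables of $B$ are at most $N-1$, $M-1$ and $M+N-2$, by Lemma~\ref{L-D}(a). Using \eqref{type2} and \eqref{reflG}, we conclude that
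\[
\widetilde\Delta=\Delta/(W-Z)
\]
has type $(0,-1)$ with respect to both $C$ and $B$.

If $N=1$ and $M\ge2$, then $\Delta$ does not depend on $\bl$ by (i), and so it vanishes by (ii).

Let $N\ge2$. Then $\widetilde\Delta$ is regular at $W=Z$ by \eqref{type2}, so it is a Laurent polynomial in $\bar z,\bar w$ and a polynomial in $\bl,\bmu$. Lemma~\ref{L-van}, applied to $C$ and to $B$, gives $\widetilde\Delta=0$ unless $2M'=N=2M$. This settles the case of $\hc^\dagger_\up\hc_\dn$. For $n_\dn$ and $n$ with $N=2M$, the same lemma gives $\widetilde\Delta={\rm const}\cdot E(C)E(B)$ with a single function $E$. This expression is symmetric under $B\leftrightarrow C$. But $\Delta$ is symmetric, so $\widetilde\Delta$ is antisymmetric. Hence it is zero.

\subsection{The remaining operators}

Let $a'$ be the spin opposite to $a$. On the infinite chain
\[
[\hc_{0,a},H]=-\hc_{1,a}-\hc_{-1,a}+Un_{0,a'}\hc_{0,a}.
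\]
The matrix element of the left-hand side on $[m_1,m_2]$ equals $(E_B-E_C)\langle\hc_{0,a}\rangle_{[m_1,m_2]}$ plus boundary terms. In each boundary term one electron is fixed at an end of the interval. Every monomial $q_1$ or $q_2$ associated with this end then contains the ratio $z_j/w_l$ of that electron, so these terms do not contribute to $F$. We obtain $F[n_{a'}\hc_a]=\varepsilon F[\hc_a]$, and therefore
\begin{equation}\label{eom}
G[n_{a'}\hc_a]=\varepsilon\,G[\hc_a].
\end{equation}
This proves the seventh and eighth rows of the table.

Finally, consider $\Delta=G[n_\up n_\dn]-R[n_\up n_\dn]$. For $N=1$ both terms vanish, since \eqref{thd} gives $\theta_{\rm d}=0$ in this case. For $N\ge2$, the induction of section~\ref{SS-ID} shows that $\Delta$ has no poles. It also satisfies (i) and (ii). By Lemma~\ref{L-van} it suffices to check (iii) and (iv) with $(\alpha,\beta)=(1,-1)$.

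Let $\cO$ be $n$ or $n_\up n_\dn=\hc^\dagger_\up\hc^\dagger_\dn\hc_\dn\hc_\up$. We use the first representation \eqref{two} for $w_1\to0$ and the second one for $w_1\to\infty$. The leading terms are those in which $w_1$ belongs to $X_\cO$ and, in the regime (iv), $\mu_1$ does too. All other terms are smaller by a factor $O(t_1^{-1})$. The dual wave function entering $X_n$ equals $1$. The one entering $X_{n_\up n_\dn}$ has one spin rapidity and equals $t_1-t_l$, where $w_l$ is its second variable. The weights $\Gamma$ contribute a factor $t_1$ for every $\mu_m$ outside $X_\cO$. In the regime (iv) they also contribute $-t_1$ for every element of $\bar w$ outside $X_\cO$. In the regimes (iii) and (iv) we thus find, respectively,
\begin{align*}
G[\cO]&=t_1^{M'}\Bigl(G\bigl[[\hc_\up,\cO]\bigr](C\setminus w_1|B)+O(t_1^{-1})\Bigr),\\
G[\cO]&=(-1)^{N'-1}t_1^{M'+N'-2}\Bigl(G\bigl[[\hc_\dn,\cO]\bigr](C\setminus\{w_1,\mu_1\}|B)+O(t_1^{-1})\Bigr).
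\end{align*}
Here $[\hc_a,n]=\hc_a$ and $[\hc_a,n_\up n_\dn]=n_{a'}\hc_a$. Let $\varepsilon_1$ be the function \eqref{eps} with $w_1$ omitted. By \eqref{eom} the leading terms cancel in $G[n_\up n_\dn]-\varepsilon_1G[n]$, so this combination obeys the required estimates.

On the other hand, as $w_1\to\infty$ we have
\[
U\theta_n=-w_1+O(1),\qquad U\theta_{\rm d}=-\varepsilon_1w_1+O(1).
\]
Hence $\theta_{\rm d}/\theta_n=\varepsilon_1+O(t_1^{-1})$. The same holds as $w_1\to0$, because $\theta_{\rm d}/\theta_n$ and $\varepsilon_1$ are invariant under the inversion of all $z_j$ and $w_l$. We already know that $R[n]=G[n]$, and this function has type $(0,0)$. Therefore
\[
R[n_\up n_\dn]-\varepsilon_1G[n]=\bigl(\theta_{\rm d}/\theta_n-\varepsilon_1\bigr)G[n]
\]
obeys the required estimates as well. Subtracting, we see that $\Delta$ has type $(1,-1)$ and vanishes. Theorem~\ref{Main} is proved.\hfill$\square$

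\section*{Conclusion}

We have expressed the form factors of all one-site operators of the Hubbard chain, between states without common roots, through one determinant. The determinant depends only on the spin rapidities and on the variables $\sin k_j$. The lattice enters through the Cauchy factor $\Omega$ and the elementary factors $\theta_\cO$. Once the Lieb--Wu equations are solved, each matrix element can be evaluated in a number of operations polynomial in $N$ and $M$.

Two questions are left open. The first is to write down the limit of \eqref{main} when some roots of the two states coincide. The second is to find the behavior of $D$ in the thermodynamic limit, which is needed for an analytic summation of the form factor series.

\appendix

\section{Properties of the DWPF and proof of Lemma~\ref{L-K}\label{A-K}}

The function \eqref{K} is symmetric in each set, and it decreases as the inverse of any argument that tends to infinity. Its only singularities are simple poles at $u_j=v_k$, where \cite{Kor82,Ize87,BPRS}
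\begin{equation}\label{res-K}
K_n(\bar u|\bar v)\simeq\frac c{u_1-v_1}\,f(\bar u_1,u_1)f(v_1,\bar v_1)\,K_{n-1}(\bar u_1|\bar v_1).
\end{equation}

Up to a power of $c$, the product $K_+*K_-$ is
\[
\sum f(\bl_\st,\bl_\so)f(\bmu_\so,\bmu_\st)\,K_{M_\so}(\bmu_\so|\bl_\so)\,K_{M_\st}(\bl_\st|\bmu_\st).
\]
A term has a pole at $\lambda_1=\mu_1=v$ only if both variables belong to the same part. Fix the partitions of the other variables. By \eqref{res-K}, the two possible parts give the factors
\[
\mp\frac c{\lambda_1-\mu_1}\,f(v,\bl_\so)f(\bmu_\so,v)f(\bl_\st,v)f(v,\bmu_\st),
\]
which cancel. For $M\ge1$ the sum is thus a polynomial that decreases at infinity, and so it is zero.

We prove the first identity \eqref{absorb} by induction on $M=M'$. It is trivial for $M=0$. For $M=1$ it states that $\omega(u-\lambda,u-\mu)=\lambda-\mu$. Let $M\ge2$. The residue of each side at $\lambda_1=\mu_1=v$ equals the same side without $\lambda_1$ and $\mu_1$, multiplied by
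\[
c^{-1}f(\bl_1,v)f(v,\bmu_1)(u-v-\gamma)(u-v+\gamma).
\]
The difference of the two sides is therefore a polynomial in $\bmu$. Both sides satisfy (i) and (ii) with $N'=1$. By (i) the difference does not depend on $\bmu$, and by (ii) it vanishes.

The replacement $c\to-c$ exchanges the two arguments of $\Gamma$ and those of $K_n$. It turns the first identity \eqref{absorb} into the second.\hfill$\square$

\section{Proof of Lemma~\ref{L-half}\label{A-H}}

Let $N=N'\ge1$. For $|z_j|<1<|w_l|$ the function $S_+^g$ is a convergent sum over $0\le x_1\le\dots\le x_N$. Each configuration has the weight $1/\prod_x m_x!$, where $m_x$ is the number of electrons at $x$. This weight depends only on the set $I=\{j:x_j>x_{j-1}\}\subset\{2,\dots,N\}$, and we denote it by $b_I$. Summing over $x_1$ and over the differences of the coordinates, we obtain
\begin{equation}\label{cone}
S_+^g=\sum_{\pi,\pi'}\sgn(\pi\pi')\,\bigl(\Phi^*(t_{\pi'}|\bmu),\,g^{\otimes N}\Phi(s_\pi|\bl)\bigr)\,
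\frac1{1-r_1}\sum_Ib_I\prod_{j\in I}\frac{r_j}{1-r_j}.
\end{equation}
Here $r_j=\prod_{k\ge j}z_{\pi(k)}/w_{\pi'(k)}$, and the bracket denotes the sum over spins. The factors $r_j/(1-r_j)$ stay bounded as $w_1\to0,\infty$. The factor $1/(1-r_1)$ is $O(w_1)$ at zero and $O(1)$ at infinity. Hence $S_+^g$ has type $(1,0)$, and it is a polynomial in $\bl$ and $\bmu$.

By \eqref{cone}, poles can occur only on the hypersurfaces $r_j=1$. We show by induction on $N$ that those with $j<N$ are absent. Both $\psi^*_C$ and $\psi=g^{\otimes N}\psi_B$ solve the Schr\"odinger equation. Summation by parts gives
\[
(E_B-E_C)S_+^g=\frac1{(N-1)!}\sum_{\mathbf a}\sum_{\mathbf x'\ge0}
\bigl[\psi^*_C(-1,\mathbf x')\psi(0,\mathbf x')-\psi^*_C(0,\mathbf x')\psi(-1,\mathbf x')\bigr].
\]
By \eqref{cut}, the right-hand side is a combination of functions $S_+^g$ with $N-1$ electrons, with coefficients that are Laurent polynomials in $\bar z,\bar w$. It therefore has poles only at $z_j=w_l$. For $j<N$ the hypersurface $r_j=1$ is irreducible. The difference $E_B-E_C$ does not vanish identically on it, since one can vary $z_{\pi(N-1)}$ and $z_{\pi(N)}$ at fixed product. Hence $S_+^g$ has no pole there.

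The pole at $z_1=w_1$ comes from the terms with $\pi(N)=\pi'(N)=1$ and, if $N>1$, with $N\in I$. At $r_N=1$ their remaining factors are those of \eqref{cone} for $N-1$ electrons. Splitting off the last electron in both amplitudes, as in \eqref{cut}, we obtain the first formula \eqref{res-S}.

For $S_-$ the same summation gives \eqref{cone} with $r_j$ replaced by $\tilde r_j=\prod_{k\le N+1-j}w_{\pi'(k)}/z_{\pi(k)}$, and with the first fraction replaced by $\tilde r_1/(1-\tilde r_1)=-1/(1-r_1)$. All the arguments above apply, with the first electron in place of the last one.\hfill$\square$

\section{Proof of Lemma~\ref{L-D}\label{A-D}}

For $M=1$, statements (a)--(c) follow from $D=\ell^{N-1}$. In proving them we may thus assume $M\ge2$.

(a) Regard $Q_B$ and $Q_C$ as arbitrary linearly independent polynomials of degree at most $M$. Complete them to a basis $e_1,\dots,e_{M-1},Q_C,Q_B$, and let $d_e$ be its determinant with respect to $1,u,\dots,u^M$. Let $T_e$ be the determinant of the coefficients of \eqref{Syl}, with $e_{k+1}$ in place of $u^k$ in the first two groups.

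The ratio $T_e/d_e^2$ does not depend on the choice of $e$. Indeed, a linear change of the $e_k$ multiplies its numerator and denominator by the same factor. Adding multiples of $Q_B$ and $Q_C$ to $e_k$ changes the columns by multiples of $P_B\rho$ and $P_C\rho$, which lie in the span of the third group.

For $e_k=u^{k-1}$ we have $d_e=\ell$. Reduce the first two groups modulo $\rho$. The matrix becomes block triangular, and the third group contributes $\ell^{N+1}$. The determinant of the remainders equals $\det\mathcal N/\prod_{j<k}(\xi_k-\xi_j)$. Thus
\begin{equation}\label{Dinv}
D=T_e/d_e^2,
\end{equation}
which also proves the statement about \eqref{Syl}.

The function \eqref{Dinv} is regular whenever $Q_B$ and $Q_C$ are independent. Dependent pairs have codimension $M\ge2$, so it is a polynomial. It is homogeneous of degree $M-1$ in each of $P_B$ and $P_C$, and of degree $(M-1)+(N+1)-2$ in each of $Q_B$ and $Q_C$. This gives the general bounds.

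Now let $M'=M-1$. By homogeneity we may extract $(-\mu_1)^{M+N-2}$ and replace $Q_C$ by $(1-u/\mu_1)\prod_{n>1}(u-\mu_n)$. The leading coefficient of $\rho$ becomes $-1/\mu_1$. Take for $e$ the monomials of degree less than $M$, other than $u^{M-2}$. Then $d_e\to\pm1$ as $\mu_1\to\infty$. The polynomials of the first group have degree at most $N+2M-4$, and those of the second group at most $N'+2M-2$. Since $N-N'\le2$, the $N-N'$ highest powers of $u$ occur only in the last $N-N'$ columns. There they form a triangular block with $-1/\mu_1$ on the diagonal. Hence $T_e=O(\mu_1^{N'-N})$, which is the improved bound.

(b) At the point (ii) we have $Q_C(t_1\pm\gamma)=0$ and $P_C(t_1)=0$. All the polynomials forming $T_e$ then vanish at $u=t_1$, so $T_e=0$. The argument for $B$ is the same.

(c) The exchange changes the sign of $\ell$ and interchanges the two blocks \eqref{matN}. This gives the sign $(-1)^{N-1}(-1)^{M-1}$.

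(d) At $s_1=t_1$ the $j$th row of $\mathcal N$ contains the factor $s_1-\xi_j$. Together with one power of $\ell$, these factors give $\rho(s_1)$. Also,
\[
\Omega\simeq(-1)^{N-N'}\frac{w_1}{z_1-w_1}\,\Omega(C\setminus w_1|B\setminus z_1).
\]
This proves \eqref{res-z}.

At $\lambda_1=\mu_1=v$ write $Q_B=(u-v)\widehat Q_B$ and $Q_C=(u-v)\widehat Q_C$. We have
\begin{equation}\label{common}
\omega\bigl((u-v)A_1,(u-v)A_2\bigr)=(u-v-\gamma)(u-v+\gamma)\,\omega(A_1,A_2).
\end{equation}
Thus $\rho$ has the zeros $\xi_1=v+\gamma$ and $\xi_2=v-\gamma$. Its other zeros and the coefficient $\ell$ are those of $\omega(\widehat Q_B,\widehat Q_C)$.

In both blocks of $\mathcal N$ we pass to the basis $1,(u-v),(u-v)u,\dots,(u-v)u^{M-3}$, which does not change the determinant. By \eqref{common}, the first two rows then vanish outside the columns $1$ and $M$. Since $\omega(Q_B,1)(v\pm\gamma)=\widehat Q_B(v\pm c)$, and likewise for $Q_C$, the corresponding minor is
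\begin{multline*}
\Theta=P_B(v+\gamma)P_C(v-\gamma)\widehat Q_B(v-c)\widehat Q_C(v+c)\\
-P_B(v-\gamma)P_C(v+\gamma)\widehat Q_B(v+c)\widehat Q_C(v-c).
\end{multline*}
It enters the Laplace expansion with the sign $(-1)^M$. The complementary minor is that of the matrix $\mathcal N$ for $\widehat Q_B,\widehat Q_C$, with its rows multiplied by $(\xi_j-\xi_1)(\xi_j-\xi_2)$. These factors cancel against the denominator in \eqref{D}, leaving $\xi_2-\xi_1=-c$. Hence
\[
D=(-1)^{M-1}c^{-1}\,\Theta\;D(C\setminus\mu_1|B\setminus\lambda_1).
\]
The factors of $\prod(\lambda_m-\mu_n)$ that contain $\lambda_1$ or $\mu_1$ give $(-1)^{M-1}(\lambda_1-\mu_1)\widehat Q_B(v)\widehat Q_C(v)$. The ratio $\Theta/\bigl(\widehat Q_B(v)\widehat Q_C(v)\bigr)$ is the bracket in \eqref{res-l}.\hfill$\square$

\section{Proof of Lemma~\ref{L-van}\label{A-V}}

For $M'\le N'$ let $E_0(\bar w)$ be the value of $E$ at $\mu_m=t_m+\gamma$, $m=1,\dots,M'$. We first show that $E=0$ if $E_0=0$ or if $M'>N'$.

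We claim that $E$ then vanishes whenever $k$ of the $\mu_m$ are set equal to $t_j+\gamma$ with distinct $j$. This holds for $k=M'$ in the first case, by symmetry, and it is void for $k=N'+1$ in the second. Suppose that it holds for $k+1$, and fix $k$ variables in this way. As a polynomial in one more $\mu_m$, the function $E$ has degree less than $N'$ by (i). It vanishes at $t_j-\gamma$ for the $k$ indices already used, by (ii). It vanishes at $t_j+\gamma$ for the other $N'-k$ indices, by assumption. Hence it is zero. Descending to $k=0$, we get $E=0$.

Now suppose that $M'\le N'$ and $E_0\ne0$, and put $\sigma=\alpha-\beta\in\{1,2\}$. A nonzero Laurent polynomial in $w_j$ that is $O(w_j^\alpha t_j^m)$ at zero and $O(w_j^\beta t_j^m)$ at infinity has exponents between $\alpha-m$ and $\beta+m$. It therefore has at most $2m-\sigma$ nonzero roots.

If $M'<N'$, consider $E_0$ as a function of $w_j$ with $j>M'$. It vanishes at the $N'-1$ other elements of $\bar w$, by antisymmetry. Condition (iii) gives
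\begin{equation}\label{ineq1}
2M'\ge N'-1+\sigma .
\end{equation}
If $M'\ge1$, consider $E_0$ as a function of $w_1$. It has the same $N'-1$ roots. By (ii) it also vanishes at $t_1=t_m\pm c$ for $m=2,\dots,M'$. Each of these equations has two solutions $w_1$, which gives $4(M'-1)$ further roots. Condition (iv) yields $N'-1+4(M'-1)\le2(M'+N'-2)-\sigma$, that is,
\begin{equation}\label{ineq2}
2M'\le N'+1-\sigma .
\end{equation}

Since $N'\ge1$, inequality \eqref{ineq1} excludes $M'=0$, and \eqref{ineq2} excludes $M'=N'$. Both inequalities therefore hold. They are incompatible for $\sigma=2$. For $\sigma=1$ they force $N'=2M'$ and become equalities. The roots listed above then fix the dependence of $E_0$ on each $w_j$ up to a factor independent of $w_j$. Thus $E_0$ is unique up to a constant, and by the first step so is $E$.\hfill$\square$

\end{document}
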